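\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HT}{\widehat{\mathrm{H}}}
\newcommand{\ket}[2]{K_{#1}^{\text{\'et}}(\OO^S_{#2})}

\title[Prescribing Tate kernels and capitulation kernels]
{Prescribing Tate Kernels, Capitulation Kernels and Unramified Galois Groups over $\Z_p$-extensions}
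\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We show that every finite $p$-group with an action of $\Z_p$ is the Galois group of the maximal unramified pro-$p$ extension of the cyclotomic $\Z_p$-extension of a number field. This contains Ozaki's realisation theorems for $p$-class towers and for finite Iwasawa modules. A relative version solves the inverse problems for generalised Tate kernels and for capitulation in even \'etale $K$-theory. For a finite $p$-group $G$, a sequence $(A_i)$ of finite abelian groups is the sequence of capitulation kernels for $K_{2i-2}$ in some $G$-extension, unramified outside $p$, of a field containing $\mu_p$ if and only if it is killed by $|G|$ and periodic modulo a power of $p$. Likewise, up to a constant summand, every periodic sequence of subspaces of constant dimension is a sequence of Tate kernels.
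\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$. Let $F$ be a number field with $\mu_p\subset F$, and write $S$ for its set of $p$-adic primes. We are concerned with two sequences of groups indexed by the Tate twist $i$.

The first is attached to a Galois extension $E/F$, with group $G$, which is unramified outside $p$. It consists of the kernels of the natural maps
\[
f_i:\ket{2i-2}{F}\to\ket{2i-2}{E}^G\qquad(i\geq2).
\]
These \emph{capitulation kernels} have been studied, and bounded from below, by Kahn \cite{kahn}, Assim and Movahhedi \cite{am}, Vauclair \cite{vau} and Hutchinson \cite{hut}.

The second is defined when $\mu_{p^n}\subset F$, and is the main tool for these bounds. It consists of the \emph{generalised Tate kernels}
$\DD_F^{(i)}\subset F^\times/(F^\times)^{p^n}$, $i\in\Z$ (see section \ref{sec:coh}). For $n=1$, the group $\DD_F^{(2)}$ is the classical Tate kernel $C_F$. Under the conjectures of Leopoldt and Gross, $\DD^{(0)}_F$ is the Kummer radical $A_F$ of the first layers of the $\Z_p$-extensions of $F$, and $\DD^{(1)}_F$ is the Gross kernel modulo $p$. Coates asked whether $A_F=C_F$, and Greenberg \cite{gr} gave a counterexample with $p=3$.

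Call a sequence \emph{periodic} if it is periodic modulo some power of $p$. The Tate kernels are periodic (\cite{gr}, \cite{hut}), and this allows information to be moved from one twist to another. Our purpose is to show that there is no other relation between the twists.

\begin{thm}\label{A}
Let $G$ be a finite $p$-group and let $(A_i)_{i\geq2}$ be a sequence of isomorphism classes of finite abelian groups. The following are equivalent.
\begin{enumerate}
\item There are a number field $F\supset\mu_p$ and a $G$-extension $E/F$, unramified outside $p$, with $\Ker(f_i)\cong A_i$ for all $i\geq2$.
\item The sequence $(A_i)$ is periodic and every $A_i$ is killed by $|G|$.
\end{enumerate}
If $G$ is cyclic, $E$ can be taken to be a layer of the cyclotomic $\Z_p$-extension of $F$.
\end{thm}

The groups $\DD^{(i)}_F$ are free $\Z/p^n$-modules of rank $r_2(F)+1$. The next theorem therefore lists all their possible configurations, up to a constant summand.

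\begin{thm}\label{B}
Let $W$ be a free $\Z/p^n$-module of finite rank and let $(W_i)_{i\in\Z}$ be a periodic sequence of free submodules of equal rank. Then there are a number field $F\supset\mu_{p^n}$, a finite group $D$ and an embedding $D\oplus W\hookrightarrow F^\times/(F^\times)^{p^n}$ such that
\[
\DD_F^{(i)}=D\oplus W_i\quad\text{for all }i\in\Z.
\]
The field $F$ has one $p$-adic prime and satisfies Leopoldt's conjecture at $p$.
\end{thm}

Since all twists are prescribed at once, we must control a whole cyclotomic tower. We do so by means of a general realisation theorem, Theorem \ref{thm:real}, of which the following is a special case. Here $\LL(K)$ is the maximal unramified pro-$p$ extension of $K$, and $F_\infty$ is the cyclotomic $\Z_p$-extension of $F$.

\begin{thm}\label{C}
Let $U$ be a finite $p$-group with a continuous action of $\Gamma=1+p\Z_p$.
\begin{enumerate}
\item There is a totally real field $F$ with $\Gal(\LL(F_\infty)/F)\cong U\rtimes\Gamma$, the subgroup $U$ corresponding to $\Gal(\LL(F_\infty)/F_\infty)$.
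\item If $p$ is regular, the same holds for a field $F\supset\mu_p$, and the projection to $\Gamma$ is the cyclotomic character.
\end{enumerate}
In both cases $F$ has one $p$-adic prime, and $\Gamma$ is both its decomposition group and its inertia group.
\end{thm}

Regularity is necessary in (2): for irregular $p$, the Iwasawa module of every field containing $\mu_p$ is infinite. Theorems \ref{A} and \ref{B} hold for all odd $p$, and no conjecture is assumed anywhere. The degree of $F$ depends on the data prescribed.

Two cases of Theorem \ref{C}(1) are due to Ozaki. The case where $U$ is abelian is \cite{oz1}. When the action is trivial, it gives his theorem \cite{oz2} that every finite $p$-group is a $p$-class tower group. That theorem was reproved and extended by Hajir, Maire and Ramakrishna \cite{hmr}, and quantitatively refined by Kim \cite{kim}. Kataoka and Ozaki \cite{ko} used it to prescribe the Galois structure of unit groups. For a given field, the Tate kernels have been compared, in terms of the finite part of the Iwasawa module, in \cite{gr}, \cite{vau} and \cite{mn}.

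We take from \cite{oz2} and \cite{hmr} the plan of solving central embedding problems with tame ramification and then absorbing this ramification by a base change, over a field with many units. Their arguments use the arithmetic of the top of a finite tower. The new ingredient, Theorem \ref{thm:key}, uses only the units of the base field. It therefore applies to infinite, wildly ramified extensions whose class groups need not vanish, as irregular primes require.

Section \ref{sec:central} proves Theorem \ref{thm:key}, and section \ref{sec:real} deduces the realisation theorem and Theorem \ref{C}. Section \ref{sec:coh} expresses Tate kernels and $K$-groups in terms of Iwasawa modules. Theorems \ref{B} and \ref{A} are proved in sections \ref{sec:tate} and \ref{sec:cap}.

\textit{Notation:} $G_F$ is the absolute Galois group of $F$, and $G_v\supset I_v$ are decomposition and inertia groups at a finite prime $v$. For a pro-$p$ group $\GG$ we put $h^j(\GG)=\dim\HH^j(\GG,\F_p)$. If $\GG$ has finite rank (that is, is $p$-adic analytic), these numbers are finite for $\GG$ and all its closed subgroups.

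For an algebraic extension $K$ of $\Q$, $L(K)$ is the maximal abelian subextension of $\LL(K)/K$ and $X(K)=\Gal(L(K)/K)$. The quotient of $X(K)$ by the decomposition groups above $p$ is $X'(K)$.

\section{Central Extensions with Prescribed Ramification}\label{sec:central}

In this section $F$ is any number field and $S$ is any finite set of finite primes containing those above $p$. Let $\rho:G_F\to\GG$ be a continuous surjection, unramified outside $S$, onto a pro-$p$ group of finite rank. Let $N$ be its kernel and $H$ the fixed field of $N$. Put $d=h^1(\GG)$ and
\[
c(\rho,S)=h^1(\GG)+h^2(\GG)+\sum_{v\in S}h^1(\rho(I_v)).
\]
We say that $(\rho,S)$ \emph{has enough units} if the rank of $\OO_F^\times$ is at least $c(\rho,S)$.

A \emph{central extension} of $H$ will mean an extension of $H$ of degree $p$ which is Galois over $F$. A pro-$p$ group acts trivially on a group of order $p$, so these are the fields $H_z$ cut out by the nonzero elements $z$ of
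\[
\CC=\Hom(N,\F_p)^{\GG}.
\]
Let $\CC_S$ consist of those $z$ for which $H_z/H$ is unramified above $S$.

For $w\notin S$ we have $I_w\subset N$. The restriction of $z\in\CC$ to $I_w$ is $G_w$-invariant, so by local reciprocity it is a character of $\OO_w^\times$. Since $H_z$ is the compositum of $H$ and a number field, almost all of these characters vanish. We obtain a linear map
\[
\ram:\CC\to\mathcal R:=\bigoplus_{w\notin S}\Hom(\OO_w^\times,\F_p).
\]
Each summand has dimension at most one. For $\chi\in\Hom(G_F,\F_p)$ we write $\ram(\chi)$ for $\ram(\chi|_N)$.

Let $V_S$ be the finite group of classes in $F^\times/(F^\times)^p$ whose valuation at every $w\notin S$ is divisible by $p$. It contains $V=\OO_F^\times/(\OO_F^\times)^p$. At $w\notin S$, an element of $V_S$ is the class of a local unit, so there is a pairing
\[
\mathcal R\times V_S\to\F_p,\qquad \langle\lambda,x\rangle=\sum_{w\notin S}\lambda_w(x).
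\]
We use two consequences of class field theory (compare \cite{gm}).
\begin{itemize}
\item[(R1)] If $\chi\in\Hom(G_F,\F_p)$ is unramified at $S$, then $\langle\ram(\chi),V\rangle=0$.
\item[(R2)] If $\lambda\in\mathcal R$ and $\langle\lambda,V_S\rangle=0$, then $\lambda=\ram(\chi)$ for some $\chi\in\Hom(G_F,\F_p)$ which vanishes on $G_v$ for all $v\in S$.
\end{itemize}
The first is the reciprocity law. For the second, let $J$ be the id\`ele group and regard $\lambda$ as a character of the open subgroup $\prod_{v\in S\text{ or }v|\infty}F_v^\times\times\prod_{w\notin S}\OO_w^\times$. By hypothesis it vanishes on the intersection of this subgroup with $F^\times J^p$, so it extends to $J/F^\times J^p$.

\begin{lem}\label{lem:units}
If $(\rho,S)$ has enough units, then $V$ has a subspace $V_0$ of dimension $d$ which is orthogonal to $\ram(\CC_S)$.
\end{lem}

\begin{proof}
The kernel of the transgression $\CC_S\to\HH^2(\GG,\F_p)$ has codimension at most $h^2(\GG)$. It consists of the restrictions of those $\chi\in\Hom(G_F,\F_p)$ which vanish on $I_v\cap N$ for all $v\in S$. Such a $\chi$ defines an element of $\bigoplus_{v\in S}\Hom(\rho(I_v),\F_p)$, and is unramified at $S$ if this element is zero. By (R1), the linear forms $\langle\ram(z),\cdot\rangle$ on $V$, for $z\in\CC_S$, therefore span a space of dimension at most $c(\rho,S)-d$. But $\dim V\geq c(\rho,S)$.
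\end{proof}

\begin{thm}\label{thm:key}
Suppose that $(\rho,S)$ has enough units. Let
\[
1\to\F_p\to\tilde\GG\to\GG\to1
\]
be a central extension of groups, split or not, and let $\rho_0:G_F\to\tilde\GG$ be a lift of $\rho$ whose restriction $\psi_0$ to $N$ lies in $\CC_S$. Then $\rho$ has a surjective lift $\tilde\rho$, cutting out a field $\tilde H$, with the following properties.
\begin{itemize}
\item[(a)] $\tilde\rho=\rho_0$ on $G_v$ for all $v\in S$.
\item[(b)] $\tilde H/H$ is ramified exactly above a set $T$ of $d+1$ primes of $F$, disjoint from $S$.
\item[(c)] Every unramified central extension of $\tilde H$ has the form $\tilde HH'$, where $H'$ is an unramified central extension of $H$.
\end{itemize}
\end{thm}

\begin{proof}
Put $F'=F(\mu_p)$ and identify $\mu_p$ with $\F_p$. Let $H_1/F$ be the maximal elementary abelian subextension of $H/F$. As $[F':F]$ is prime to $p$, we have $H_1F'=F'(\sqrt[p]{B})$ for a subspace $B\subset F'^\times/(F'^\times)^p$ of dimension $d$, and $V_S$ embeds in $F'^\times/(F'^\times)^p$. Let $\mathcal W=V_S+B$.

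Take $V_0$ as in Lemma \ref{lem:units}. The subspaces $V_0$ and $B$ have the same dimension, so they have a common complement in $\mathcal W$. Hence there are linear forms $\ell_1,\dots,\ell_d$ on $\mathcal W$ which restrict to a basis of the dual of $V_0$ and also to a basis of the dual of $B$. Choose a further form $\ell_0$ with
\[
(\ell_0+\dots+\ell_d)(x)=\langle\ram(\psi_0),x\rangle\quad\text{for all }x\in V_S.
\]

By Chebotarev's theorem there are primes $w_0',\dots,w_d'$ of $F'$, of degree one and lying over distinct primes $w_0,\dots,w_d\notin S$ of $F$, such that $\ell_j$ is the Frobenius of $w'_j$ in
\[
\Gal(F'(\sqrt[p]{\mathcal W})/F')=\Hom(\mathcal W,\F_p).
\]
The Frobenius elements of $w_1,\dots,w_d$ generate $\Gal(H_1/F)$, and hence generate $\GG$. The $p$th power residue symbol at $w'_j$ is a nonzero element $\lambda_j\in\Hom(\OO_{w_j}^\times,\F_p)$, and $\langle\lambda_j,x\rangle=\ell_j(x)$ for $x\in V_S$.

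By (R2) there is a character $\chi$, vanishing on $G_v$ for $v\in S$, with
\[
\ram(\chi)=\lambda_0+\dots+\lambda_d-\ram(\psi_0).
\]
The lift $\tilde\rho=\chi\rho_0$ satisfies (a), and satisfies (b) with $T=\{w_0,\dots,w_d\}$. In particular it is nontrivial on $N$, and so is surjective.

To prove (c), let $\hat H$ be an unramified central extension of $\tilde H$. The group $A=\Gal(\hat H/H)$ has order $p^2$. It is therefore abelian, and $\GG$ acts on it. Let $Z=\Gal(\hat H/\tilde H)$, and let $J_j\subset A$ be the inertia group of a prime above $w_j$. Since this prime is ramified in $\tilde H/H$ and unramified in $\hat H/\tilde H$, we have $A=Z\times J_j$. Its decomposition group normalises both factors, which have order $p$, and so centralises $A$. Thus the Frobenius elements of the $w_j$ act trivially on $A$. As they generate $\GG$, the group $A$ is central in $\Gal(\hat H/F)$.

The fixed field of $J_0$ is therefore a central extension $H_z$ of $H$, and $\hat H=\tilde HH_z$. The extension $H_z/H$ is unramified except possibly above $w_1,\dots,w_d$. So $z\in\CC_S$ and $\ram(z)=\sum_{j\geq1}a_j\lambda_j$ with $a_j\in\F_p$. By Lemma \ref{lem:units}, the form $\sum_{j\geq1}a_j\ell_j$ vanishes on $V_0$. Hence every $a_j$ is zero, and $H_z/H$ is unramified.
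\end{proof}

\section{Prescribed Unramified Galois Groups}\label{sec:real}

We treat two cases together. The symbol $K^{\ur}$ will denote either $\LL(K)$ throughout (the \emph{full case}) or $L(K)$ throughout (the \emph{abelian case}).

\begin{thm}\label{thm:real}
Let $k$ be a number field and let $K/k$ be a Galois pro-$p$ extension, unramified outside a finite set $S$ containing the $p$-adic primes. Let $\rho:G_k\to\GG=\Gal(K^{\ur}/k)$ be the natural map. Suppose that $\GG$ has finite rank and that $(\rho,S)$ has enough units.

Let $\pi:\tilde\GG\to\GG$ be a surjection of pro-$p$ groups with finite kernel, and for each $v\in S$ let $s_v$ be a splitting of $\pi$ over $\rho(G_v)$. In the abelian case, suppose that $\pi^{-1}(X(K))$ is abelian.

Then there are finite extensions $F/k$, of arbitrarily large degree, such that:
\begin{enumerate}
\item $F/k$ is a tower of cyclic extensions of degree $p$, is linearly disjoint from $K^{\ur}$, and is inert at every $v\in S$;
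\item there is an isomorphism $\Gal((KF)^{\ur}/F)\cong\tilde\GG$ under which restriction to $K^{\ur}$ becomes $\pi$;
\item the resulting map $G_F\to\tilde\GG$ equals $s_v\rho$ on $G_v\cap G_F$ for every $v\in S$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $H=K^{\ur}$.

\textit{Step 1: Absorbing tame ramification.} Suppose that $|\Ker(\pi)|\leq p$ and that we have a surjective lift $\tilde\rho:G_k\to\tilde\GG$ of $\rho$, cutting out $\tilde H$, with these properties:
\begin{itemize}
\item $\tilde\rho=s_v\rho$ on $G_v$ for $v\in S$;
\item $\tilde H/H$ is ramified exactly above a finite, possibly empty, set $T$ disjoint from $S$;
\item conclusion (c) of Theorem \ref{thm:key} holds;
\item $(\tilde\rho,S\cup T)$ has enough units.
\end{itemize}
We construct an extension $F/k$ of degree $p$ satisfying (1)--(3).

The primes of $T$ have norm congruent to $1$ modulo $p$. By the Grunwald--Wang theorem there is $\varphi_0\in\Hom(G_k,\F_p)$ which is unramified and nonzero on $G_v$ for $v\in S$, and is ramified at every $w\in T$. For $w\in T$ the restrictions of $\varphi_0$ and $\tilde\rho$ to $I_w$ have the same kernel, because both have image of order $p$ and tame inertia is procyclic. So the restriction of $\varphi_0$ to $\Ker(\tilde\rho)$ is unramified above $S\cup T$.

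Apply Theorem \ref{thm:key} to $(\tilde\rho,S\cup T)$, the group $\tilde\GG\times\F_p$ and the lift $(\tilde\rho,\varphi_0)$. We obtain a surjection $(\tilde\rho,\varphi)$, where $\varphi$ agrees with $\varphi_0$ locally on $S\cup T$ and is ramified at some prime outside $S\cup T$. Let $F$ be the field cut out by $\varphi$. Then (1) holds and $\Gal(\tilde HF/F)=\tilde\GG$.

The extension $\tilde HF/KF$ is unramified. Above $T$ this follows from the equality of kernels just noted, and elsewhere $\tilde H/K$ is already unramified. In the abelian case the extension is also abelian. Hence $\tilde HF\subset(KF)^{\ur}$.

Suppose that this inclusion is strict. Since $(KF)^{\ur}/k$ is a Galois pro-$p$ extension, it contains a central extension of $\tilde HF$, which is necessarily unramified. Applying (c) twice, we find that $(KF)^{\ur}$ contains an unramified central extension $H'$ of $H$. Now $H'/k$ is unramified outside $S$ and $F/k$ is not, so $\Gal(H'/K)\cong\Gal(H'F/KF)$. Thus $H'/K$ is an unramified pro-$p$ extension, and is abelian in the abelian case. This contradicts $H=K^{\ur}$. Therefore $(KF)^{\ur}=\tilde HF$, which gives (2) and (3).

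\textit{Step 2: Trivial kernel.} If $\pi$ is the identity, Step 1 applies with $\tilde\rho=\rho$ and $T=\emptyset$. Replacing $K/k$ by $KF/F$ then leaves $\GG$, the number of primes in $S$ and the groups $\rho(I_v)$ unchanged. It shrinks the decomposition groups, to which we restrict the $s_v$, and it multiplies $r_1+r_2$ by $p$. We may repeat this at will. So, at any stage, we can make the degree and the unit rank of the base field as large as we please.

\textit{Step 3: Kernel of order $p$.} By Step 2 we may assume that the unit rank of $k$ is at least
\[
h^1(\tilde\GG)+h^2(\tilde\GG)+\sum_{v\in S}h^1(\rho(I_v))+h^1(\GG)+1.
\]
The obstruction to lifting $\rho$ lies in $\HH^2(G_k,\F_p)$. It vanishes at $v\in S$ because of $s_v$, and at the other primes because $\rho$ is unramified there. By the Hasse principle for the Brauer group of $k(\mu_p)$, it is zero. So $\rho$ has a lift $\rho_0$. By the Grunwald--Wang theorem we can twist $\rho_0$ by a character so that $\rho_0=s_v\rho$ on $G_v$ for all $v\in S$. Its restriction to $\Ker(\rho)$ then lies in $\CC_S$.

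Theorem \ref{thm:key} now provides $\tilde\rho$ and $T$. The displayed number is $c(\tilde\rho,S\cup T)$, so Step 1 applies.

\textit{Step 4: Induction.} In general, factor $\pi$ as $\tilde\GG\to\GG_1\to\GG$, where the second map has kernel of order $p$. By Steps 3 and 2 we realise $\GG_1$ over a field $F_1$ which has enough units for it. By (3), the decomposition group at $v$ in $\GG_1$ lies in the image of $s_v(\rho(G_v))$. Hence $s_v$ induces a splitting of $\tilde\GG\to\GG_1$ over that group. We conclude by induction on $|\Ker(\pi)|$, applied to $KF_1/F_1$.
\end{proof}

Suppose now that $k$ has one $p$-adic prime $v$, and that $K/k$ is totally ramified at $v$ and unramified elsewhere. Put $\Phi=\Gal(K/k)$ and $U_0=\Gal(K^{\ur}/K)$. The group $\rho(I_v)$ maps isomorphically onto $\Phi$, so $\GG=U_0\rtimes\Phi$.

\begin{cor}\label{cor:real}
In this situation, suppose that $\GG$ has finite rank, that $(\rho,\{v\})$ has enough units and that $U_0^\Phi$ is finite. Let $U\to U_0$ be a $\Phi$-equivariant surjection of pro-$p$ groups with finite kernel, with $U$ abelian in the abelian case. Then there are extensions $F/k$ as in Theorem \ref{thm:real}(1), of arbitrarily large degree, with
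\[
\Gal((KF)^{\ur}/F)\cong U\rtimes\Phi,
\]
such that $\Phi$ is both the decomposition group and the inertia group of the $p$-adic prime of $F$.
\end{cor}

\begin{proof}
Both $\Phi=\rho(I_v)$ and the procyclic group $Z=U_0\cap\rho(G_v)$ are normal in $\rho(G_v)$. So $\rho(G_v)=Z\times\Phi$, and $Z\subset U_0^\Phi$ is finite. A base change of degree $p^a$ which is inert at $v$ replaces $Z$ by $Z^{p^a}$. Applying Theorem \ref{thm:real} first with $\pi$ the identity, we may thus assume that $Z=1$. Now apply it to $U\rtimes\Phi\to U_0\rtimes\Phi$ with the evident splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use the full case of Corollary \ref{cor:real} with $K=k_\infty$, choosing $k$ so that $U_0=1$. Then $c(\rho,\{v\})=2$.

For (1), let $k$ be the first layer of $\Q_\infty$. Its unit rank is $p-1\geq2$, and $\LL(\Q_\infty)=\Q_\infty$. The field $F$ is totally real, since it is reached by cyclic extensions of odd degree.

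For (2), let $k=\Q(\mu_p,\sqrt[p]{p})$. Its unit rank is $p(p-1)/2-1\geq2$, and $\mu_{p^2}\not\subset k$. Since $p$ is regular, the maximal pro-$p$ extension of $\Q(\mu_p)$ unramified outside $p$ is totally ramified at $p$: otherwise the inertia group would lie in a normal subgroup of index $p$. This extension contains $\LL(k_\infty)$. So $k_\infty/\Q$ is totally ramified at $p$ and $\LL(k_\infty)=k_\infty$.
\end{proof}

\begin{rem}
Let $p$ be regular and $k=\Q(\mu_{p^m})$. The maximal pro-$p$ extension of $k$ unramified outside $p$ has a free Galois group of rank $r_2(k)+1$. Taking $m$ large, the same proof shows that for \emph{every} pro-$p$ group $\Phi$ of finite rank, and every finite $p$-group $U$ with an action of $\Phi$, there is a $\Phi$-extension $K/F$ with $\Gal(\LL(K)/F)\cong U\rtimes\Phi$.
\end{rem}

The form of the theorem needed for $K$-theory holds for all odd $p$.

\begin{thm}\label{thm:mod}
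Let $\Delta$ be a finite $p$-group. There is a $\Delta$-extension $K$ of $\Q(\mu_{p^\infty})$, unramified outside $p$, with the following properties. Let $k=\Q(\mu_{p^m})$ with $m$ sufficiently large, and put $\Gamma=\Gal(k_\infty/k)$ and $\Lambda=\Z_p[[\Gamma]]$.
\begin{enumerate}
\item $\Gal(K/k)=\Delta\times\Gamma$, and $X(K)$ is finitely generated over $\Z_p$.
\item Let $Y\to X(K)$ be a surjection of $\Lambda[\Delta]$-modules with finite kernel. Then there are extensions $F/k$ of arbitrarily large degree, inert at $p$ and linearly disjoint from $K$, such that $KF$ has one $p$-adic prime and
\[
X(KF)=X'(KF)\cong Y\quad\text{as $\Lambda[\Delta]$-modules.}
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $P$ be the Galois group of the maximal pro-$p$ extension of $k_\infty=\Q(\mu_{p^\infty})$ unramified outside $p$. The $\mu$-invariant of $k_\infty$ vanishes \cite{fw}, so $P$ is a free pro-$p$ group of infinite rank \cite[\S11.3]{nsw}. The characters $P\to\F_p$ unramified at $p$ form the finite group $\Hom(X(k_\infty),\F_p)$.

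Choose $h^1(\Delta)$ characters which are independent modulo this group. They define a map from $P$ to the Frattini quotient of $\Delta$ which is surjective on an inertia group at $p$. Any lift $P\to\Delta$ has the same property. It cuts out a $\Delta$-extension $K/k_\infty$ which is totally ramified at $p$.

For large $m$ we can write $K=K_0k_\infty$ with $K_0/k$ a $\Delta$-extension, so $\Gal(K/k)=\Delta\times\Gamma$. The vanishing of $\mu$ ascends Galois $p$-extensions \cite{iw}, which gives (1).

For (2) we check the hypotheses of Corollary \ref{cor:real} in the abelian case. Exactly one prime ramifies in $K/K_0$, and it is totally ramified. So $X(K)_\Gamma$ is the $p$-class group of $K_0$, and hence $X(K)^\Gamma$ is finite. The group $\GG=X(K)\rtimes(\Delta\times\Gamma)$ has finite rank, and the Hochschild--Serre spectral sequence gives
\[
h^j(\GG)\leq\sum_{a+b=j}h^a(\Delta\times\Z_p)\,h^b(X(K)).
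\]
Thus $c(\rho,\{v\})$ is bounded independently of $m$, while the unit rank of $k$ tends to infinity.
\end{proof}

\section{Cohomological Description of the Tate Kernels}\label{sec:coh}

From now on $\mu_p\subset F$, $S$ is the set of $p$-adic primes, and $G_F^S$ is the Galois group of the maximal extension of $F$ unramified outside $S$. For $i\geq2$ we have
\[
\ket{2i-j}{F}\cong\HH^j(G^S_F,\Z_p(i))\qquad(j=1,2)
\]
by \cite{df}. This group is finite for $j=2$ and has rank $r_2(F)$ for $j=1$ \cite{soule}.

Suppose that $\mu_{p^n}\subset F$. The group $\DD_F^{(i)}$ is the Tate kernel $D_F^{[i,n]}$ of \cite{hut} with its twist removed, so that it lies in $F^\times/(F^\times)^{p^n}$. We need the following facts from \cite[\S\S2--3]{hut}. The first two determine these groups.
\begin{itemize}
\item[(T1)] For $i\geq2$, $\DD^{(i)}_F$ is the image of $\HH^1(G^S_F,\Z_p(i))$ in $\HH^1(F,\mu_{p^n}^{\otimes i})\cong F^\times/(F^\times)^{p^n}$.
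\item[(T2)] The sequence $(\DD^{(i)}_F)_{i\in\Z}$ is periodic. It becomes constant when $F$ is replaced by $F(\mu_{p^m})$ with $m$ large.
\item[(T3)] Let $n=1$. Then $\DD^{(2)}_F=C_F$, and $\DD^{(0)}_F=A_F$ if Leopoldt's conjecture holds. If $F$ has one $p$-adic prime, $\DD^{(1)}_F$ is the image of the $S$-units, which is the Gross kernel modulo $p$.
\end{itemize}

Let $\Gamma=\Gal(F_\infty/F)$, with topological generator $\gamma$ and cyclotomic character $\kappa$. Let $\Lambda=\Z_p[[\Gamma]]=\Z_p[[T]]$, where $T=\gamma-1$, and put $t_i=\kappa(\gamma)^{1-i}-1$. Write $\Lambda^\iota$ for $\Lambda$ with $g\in G^S_F$ acting through the inverse of its image in $\Gamma$. Then $\Lambda^\iota(1)/(T-t_i)\cong\Z_p(i)$.

Since $G^S_F$ has $p$-cohomological dimension at most $2$, the complex $R\Gamma(G^S_F,\Lambda^\iota(1))$ is represented by a complex
\[
C^0\to C^1\xrightarrow{\ \partial_F\ }C^2
\]
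of free $\Lambda$-modules of finite rank. Its reduction modulo any ideal $I$ computes the cohomology of $\Lambda^\iota(1)/I$, functorially in $I$ \cite[1.6.5]{fk}. We choose it minimal, so that the differentials vanish modulo $(p,T)$. Then $C^j$ has rank $\dim\HH^j(G^S_F,\mu_p)$. In particular $C^0$ has rank one and $C^1$ has rank greater than $r_2(F)$.

If $F_\infty$ has one $p$-adic prime, Kummer theory identifies $\HH^2(G^S_{F'},\Z_p(1))$ with the $p$-part of the $S$-class group for each layer $F'$ of $F_\infty$. Shapiro's lemma then gives $\Coker(\partial_F)=X'(F_\infty)$, and reduction modulo $T-t_i$ gives the usual descent isomorphism
\begin{equation}\label{eq:descent}
\HH^2(G^S_F,\Z_p(i))\cong X'(F_\infty)(i-1)_\Gamma\qquad(i\in\Z).
\end{equation}
It commutes with automorphisms of $F$.

\begin{lem}\label{lem:tate}
Suppose that $\mu_{p^n}\subset F$. The kernel of $\partial_F$ modulo $(p^n,T)$ embeds in $F^\times/(F^\times)^{p^n}$ in such a way that, for all $i\geq2$, $\DD^{(i)}_F$ is the reduction modulo $p^n$ of $\Ker(\partial_F(t_i))$.
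\end{lem}

\begin{proof}
We have $(p^n,T-t_i)=(p^n,T)$ for all $i$. Modulo this ideal the complex computes the cohomology of $\mu_{p^n}$. Its first differential is then zero, since $\HH^0(G^S_F,\mu_{p^n})$ has order $p^n$. So the kernel in question is $\HH^1(G^S_F,\mu_{p^n})\subset F^\times/(F^\times)^{p^n}$. As $\Ker(\partial_F(t_i))$ surjects onto $\HH^1(G^S_F,\Z_p(i))$, the lemma follows from (T1).
\end{proof}

\begin{cor}
Let $p$ be regular and let $M$ be a finite $\Z_p[[\Gamma]]$-module, where $\Gamma=1+p\Z_p$. There is a number field $F\supset\mu_p$ with
\[
\HH^2(G^S_F,\Z_p(i))\cong M(i-1)_\Gamma\quad\text{for all }i\in\Z.
\]
In particular, every finite abelian $p$-group is the $p$-part of some tame kernel $K_2(\OO_F)$.
\end{cor}

\begin{proof}
Combine Theorem \ref{C}(2) with \eqref{eq:descent}. To obtain a given group $A$ at $i=2$, take $M=A(-1)$.
\end{proof}

\begin{rem}
These fields satisfy the conjecture of Greenberg \cite{gr} and Schneider \cite{sch} that $\HH^2(G^S_F,\Q_p/\Z_p(i))=0$ for all $i\neq1$. Our method says nothing about this conjecture for a field given in advance.
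\end{rem}

We shall also need to interpolate periodic sequences. Let $\Delta$ be a finite $p$-group, let $\nu\geq0$, and put
\[
\Omega=\Lambda[\Delta],\qquad G=\Delta\times\Gamma/\Gamma^{p^\nu}.
\]
For $i\in\Z$ let $\sigma_i:\Omega\to\Z_p[G]$ be the surjective ring homomorphism which is the identity on $\Delta$ and sends $\gamma$ to $\kappa(\gamma)^{1-i}\bar\gamma$. When $G$ is trivial, $\sigma_i$ is evaluation at $t_i$.

\begin{lem}\label{lem:interp}
Let $(a_i)$ be a periodic sequence in $\Z_p[G]$ and let $b\geq1$. There is $x\in\Omega[1/p]$ with $\sigma_i(x)\in a_i+p^b\Z_p[G]$ for all $i$.
\end{lem}

\begin{proof}
Write $a_i=\sum_ga_{i,g}g$, lift each $g\in G$ to $\tilde g\in\Delta\times\Gamma$, and put $u=\kappa(\gamma)^{p^\nu}$. The function $i\mapsto a_{i,g}\kappa(\tilde g)^{i-1}$ extends continuously to $\Z_p$, and $i\mapsto u^{1-i}$ is a homeomorphism from $\Z_p$ onto a disc in $\Z_p$. By Mahler's theorem there are polynomials $P_g$ over $\Q_p$ with
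\[
P_g(u^{1-i})\equiv a_{i,g}\kappa(\tilde g)^{i-1}\pmod{p^b}\quad\text{for all }i.
\]
Take $x=\sum_gP_g(\gamma^{p^\nu})\tilde g$.
\end{proof}

\section{Configurations of Tate Kernels}\label{sec:tate}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\Delta=1$ in Theorem \ref{thm:mod}, with $m\geq n$. By (T2) we may take $m$ so large that $\DD_k:=\DD^{(i)}_k$ is independent of $i$. The $p$-adic prime of each layer of $k_\infty$ is principal, so $X(k_\infty)=X'(k_\infty)=\Coker(\partial_k)$.

Write $W=(\Z/p^n)^c$. The quotients $W/W_i$ are free, of constant rank $a$, say. By Lemma \ref{lem:interp} there is an $a\times c$ matrix $B_0$ over $\Lambda[1/p]$ such that each $B_0(t_i)$ has entries in $\Z_p$ and induces a surjection $W\to(\Z/p^n)^a$ with kernel $W_i$. Choose $e\geq0$ so that $p^eB_0$ has entries in $p^n\Lambda$, and form the block matrix
\[
B=\bigl(\,p^eB_0\ \big|\ p^{e+n}I_a\ \big|\ T^{e+n}I_a\,\bigr).
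\]
Its entries lie in $(p^n,T)$, and its cokernel $M$ is finite.

A vector $(x,y,z)$ lies in $\Ker(B(t_i))$ exactly when
\[
B_0(t_i)x=-p^ny-p^{-e}t_i^{e+n}z.
\]
The right side is divisible by $p^n$, and $B_0(t_i)$ is surjective over $\Z_p$. It follows that
\begin{equation}\label{eq:red}
\Ker(B(t_i))\text{ reduces modulo $p^n$ to }W_i\oplus(\Z/p^n)^{2a}.
\end{equation}

Let $F$ be a field given by Theorem \ref{thm:mod} for $Y=X(k_\infty)\oplus M$. We take its degree so large that $\partial_F$ has at least as many columns as $\partial_k\oplus B$. Adjoin $s\geq0$ zero columns to the latter to make the numbers equal, and call the result $\partial$.

Both $\partial_F$ and $\partial$ have cokernel $Y$ and entries in the maximal ideal of $\Lambda$. Their targets are thus minimal free covers of $Y$, and can be identified in such a way that the two images agree. Over a local ring, two surjections onto the same module from free modules of the same finite rank differ by an isomorphism. Hence $\partial_F=\partial$ in suitable bases.

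By Lemma \ref{lem:tate}, applied to $F$ and to $k$, and by \eqref{eq:red}, we obtain an embedding of $\DD_k\oplus W\oplus(\Z/p^n)^{2a+s}$ in $F^\times/(F^\times)^{p^n}$ under which
\[
\DD_F^{(i)}=\DD_k\oplus W_i\oplus(\Z/p^n)^{2a+s}\qquad(i\geq2).
\]
Both sides are periodic, so this holds for all $i\in\Z$.

Finally, Leopoldt's conjecture for $F$ is the finiteness of $\HH^2(G^S_F,\Z_p)$. By \eqref{eq:descent} this group is $\HH^2(G^S_k,\Z_p)\oplus M(-1)_\Gamma$, which is finite by Brumer's theorem for the abelian field $k$ \cite{br}.
\end{proof}

\begin{exa}
Take $n=1$. The integers $0,1,2$ are distinct modulo $p$, so $W_0,W_1,W_2$ may be any three subspaces of equal dimension. By (T3), for every odd $p$, the Kummer radical $A_F$, the Gross kernel and the Tate kernel $C_F$ can be in any relative position, up to a common summand. In particular all five patterns of equalities among them occur. For instance, Coates' equality $A_F=C_F$ can hold while both groups differ from the Gross kernel.
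\end{exa}

\section{Capitulation Kernels}\label{sec:cap}

We begin with a standard description (see \cite{kahn}, \cite{km}).

\begin{lem}\label{lem:cap}
Let $E/F$ be a $G$-extension unramified outside $p$, and let $i\geq2$. Then
\[
\Ker(f_i)\cong\HT^{-1}(G,\ket{2i-2}{E}),\qquad\Coker(f_i)\cong\HT^0(G,\ket{2i-2}{E}).
\]
\end{lem}

\begin{proof}
As $G^S_F$ has $p$-cohomological dimension at most $2$, corestriction identifies $\ket{2i-2}{E}_G$ with $\ket{2i-2}{F}$. The map $f_i$ is then induced by the norm element of $G$.
\end{proof}

Keep the notation $\Omega$, $G$, $\sigma_i$ of section \ref{sec:coh}. For an $\Omega$-module $Y$ put
\[
Y_i=\Z_p[G]\otimes_{\Omega,\sigma_i}Y=Y(i-1)_{\Gamma^{p^\nu}}.
\]

\begin{lem}\label{lem:alg}
Let $X$ be a finitely generated $\Omega$-module with $X_i$ finite for all $i\geq2$.
\begin{itemize}
\item[(a)] For each $j$, the sequence $\HT^j(G,X_i)$, $i\geq2$, is periodic up to isomorphism.
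\item[(b)] Let $(N_i)_{i\geq2}$ be a periodic sequence of finite $\Z_p[G]$-modules. There is a surjection of $\Omega$-modules $Y\to X$ with finite kernel such that $\HT^j(G,Y_i)\cong\HT^j(G,N_i)$ for all $i\geq2$ and all $j$.
\end{itemize}
\end{lem}

\begin{proof}
Write $X=P/R$ with $P=\Omega^a$. In (b), take $a$ so large that every $N_i$ has $a$ generators. We also write $\sigma_i$ for the map $P\to P_i=\Z_p[G]^a$.

Since $X_2$ is finite, $X$ is $\Lambda$-torsion. As $\Delta$ is a $p$-group with $p$ odd, $\Q_p[\Delta]$ is a product of matrix algebras over fields $\mathbb K$, by Roquette's theorem. So $\Omega[1/p]$ is a product of matrix algebras over the principal ideal domains $\OO_{\mathbb K}[[T]][1/p]$. On each factor, $R[1/p]$ is a submodule of $P[1/p]$ of full rank, and so is isomorphic to it. Clearing denominators gives an injective $\Omega$-linear map $\alpha:P\to R$ and an integer $e\geq 0$ with
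\[
p^eR\subset\alpha(P)\subset R.
\]
Let $\alpha_i$ be the induced endomorphism of $P_i$. Its image contains $p^e\sigma_i(R)$, which has finite index in $P_i$ when $i\geq2$. Hence $\alpha_i$ is injective for $i\geq2$.

(a) The module $Q=\alpha^{-1}(p^eR)$ contains $p^eP$, and $\sigma_i$ modulo $p^e$ is periodic in $i$. So $\sigma_i(Q)$ is periodic. The map $\alpha_i$ carries it isomorphically onto $p^e\sigma_i(R)\cong\sigma_i(R)$. Now use $\HT^j(G,X_i)\cong\HT^{j+1}(G,\sigma_i(R))$.

(b) Write $N_i=P_i/L_i$ with $(L_i)$ periodic, and choose $b$ with $p^bP_i\subset L_i$ for all $i$. Choose a fixed number of generators of $L_i$, periodically in $i$, and approximate them modulo $p^{b+1}P_i\subset pL_i$ by Lemma \ref{lem:interp}. By Nakayama's lemma we obtain a finitely generated submodule $L\subset P[1/p]$ with $\sigma_i(L)=L_i$ for all $i$.

Choose $h\geq0$ with $p^hL\subset P$, and put $q=h+b+e$. The ideal $I=(p^q,(\gamma^{p^\nu}-1)^q)$ has finite index in $\Omega$, and $\sigma_i(I)=p^q\Z_p[G]$. Define
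\[
R'=\alpha(p^hL)+IR,\qquad Y=P/R'.
\]
Then $R'$ has finite index in $R$, so $Y$ surjects onto $X$ with finite kernel. Moreover
\[
\sigma_i(IR)=p^q\sigma_i(R)\subset\alpha_i(p^{h+b}P_i)\subset\alpha_i(p^hL_i).
\]
Thus $\sigma_i(R')=\alpha_i(p^hL_i)\cong L_i$ for $i\geq2$, and
\[
\HT^j(G,Y_i)\cong\HT^{j+1}(G,L_i)\cong\HT^j(G,N_i).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:cap}
Let $\Delta$ be a finite $p$-group and take $K/k$ as in Theorem \ref{thm:mod}. Let $\nu\geq0$, let $E_0$ be the fixed field of $\Gamma^{p^\nu}$ in $K$, and let $G=\Gal(E_0/k)=\Delta\times\Gamma/\Gamma^{p^\nu}$.

For every periodic sequence $(N_i)_{i\geq2}$ of finite $\Z_p[G]$-modules there is a finite extension $F/k$, inert at $p$, such that $E=E_0F$ is a $G$-extension of $F$, unramified outside $p$, and
\[
\HT^j(G,\ket{2i-2}{E})\cong\HT^j(G,N_i)\quad\text{for all }i\geq2\text{ and }j\in\Z.
\]
In particular $\Ker(f_i)\cong\HT^{-1}(G,N_i)$ and $\Coker(f_i)\cong\HT^0(G,N_i)$.
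\end{thm}

\begin{proof}
Let $Y$ and $F$ be as in Theorem \ref{thm:mod}(2). Then $E_\infty=KF$, and \eqref{eq:descent} applied to $E$ gives $\ket{2i-2}{E}\cong Y_i$ as $G$-modules. Taking first $Y=X(K)$, we see that $X(K)_i$ is finite for all $i\geq2$. Now take for $Y$ the module given by Lemma \ref{lem:alg}(b) for $X=X(K)$. The last assertion follows from Lemma \ref{lem:cap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (1). By Lemma \ref{lem:cap}, $|G|$ kills $A_i$. With $\Lambda=\Z_p[[\Gal(F_\infty/F)]]$, the group $X=\HH^2(G^S_E,\Lambda^\iota(1))$ is a finitely generated $\Lambda[G]$-module. Since $\HH^2$ is right exact, $X/(T-t_i)\cong\ket{2i-2}{E}$ as $G$-modules for $i\geq2$. Lemma \ref{lem:alg}(a), with $\Delta=G$ and $\nu=0$, shows that $(A_i)$ is periodic.

Assume (2), and let $N_i=A_i$ with trivial $G$-action. Since $|G|$ kills $A_i$, we have $\HT^{-1}(G,N_i)=A_i$. Apply Theorem \ref{thm:cap} with $\Delta=G$ and $\nu=0$. If $G$ is cyclic of order $p^\nu$, we may instead take $\Delta=1$, and then $E\subset F_\infty$.
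\end{proof}

\begin{rem}
In Theorem \ref{thm:cap} the extension $E_0/k$ is fixed before the sequence is chosen. The extensions $E/F$ all have a single ramified prime, and their completions there are unramified base changes of one local extension. So neither the capitulation kernels nor their period can be computed from the group $G$ and its ramification filtration.
\end{rem}

\begin{exa}
The extension $\Q(\mu_{p^\infty},\sqrt[p]{p})/\Q(\mu_{p^\infty})$ is ramified at $p$, because $\Q_p(\mu_p,\sqrt[p]{p})$ is not abelian over $\Q_p$. So when $|\Delta|=p$ and $\nu=0$ we may take $E_0=k(\sqrt[p]{p})$. It follows that for any $r\geq 1$ and any subset $\Sigma\subset\Z/p^r$ there is a number field $F\supset\mu_p$ such that, with $E=F(\sqrt[p]{p})$, the map $f_i$ is injective exactly when $i$ modulo $p^r$ lies in $\Sigma$.
\end{exa}

\end{document}
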